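# Pinched bracketing of the log-likelihood. Finite sample theory to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite sample theory of Spokoiny (2012) rests on a bound which places the log-likelihood between two quadratic processes. For $p$ parameters and a relative smoothness error $\tau$, this bracket has width of order $\tau p$. We show that it can be pinched near the point of maximum. At distance $d$ from that point the error is of order $\tau\sqrt p\,(d+1)+\tau^2p$, uniformly in the parameter and with exponential probability. One derivative of the log-likelihood suffices, and neither concavity nor independence is assumed. For a correctly specified model, the only new condition is that a certain Laplace transform has no complex zeros. It holds for i.i.d. samples, uniformly mixing Markov chains and Gaussian models, and it cannot be dropped in general. Under misspecification a deterministic shift appears. For an i.i.d. sample of size $n$, the error of the Wilks expansion drops from $\sqrt{p^3/n}$ to $p/\sqrt n+p^2/n$ with no additional smoothness. The same method bounds the Le Cam distance from the Gaussian shift experiment by a multiple of $p/\sqrt n$. Both orders are attained.

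## 1. Introduction

Likelihood inference in a family $(\mathbb P_\theta,\ \theta\in\Theta\subseteq\mathbb R^p)$ works because the log-likelihood is almost quadratic near the target. Le Cam's theory expresses this as a limit theorem for fixed $p$. Spokoiny (2012), cited below as [S], turned it into an inequality which is valid for a given sample and allows large dimension, dependent data and misspecification. We ask how accurate such an inequality can be.

Let the data $Y$ have distribution $\mathbb P$, and let $L(\theta)$ be the quasi log-likelihood. Write
$$L(\theta,\theta^*)=L(\theta)-L(\theta^*),\qquad \zeta=L-\mathbb EL,\qquad \tilde\theta=\arg\max L,\qquad \theta^*=\arg\max\mathbb EL .$$
Let $D^2$ be the information matrix and $\xi=D^{-1}\nabla\zeta(\theta^*)$. The quadratic approximation of $L(\theta,\theta^*)$ is
$$\mathbb L(\theta,\theta^*)=\tfrac12\|\xi\|^2-\tfrac12 d(\theta)^2,\qquad d(\theta)=\|D(\theta-\theta^*)-\xi\| .$$
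Thus $d(\theta)$ is the distance from $\theta$ to the random point at which $\mathbb L$ is maximal.

Inference takes place in an ellipsoid $\Theta_0(r)$ with $r^2\asymp p+x$, where $e^{-x}$ is the order of the error probability. On this set the main result of [S] (Theorem 3.1 with Proposition 3.7) gives
$$|L(\theta,\theta^*)-\mathbb L(\theta,\theta^*)|\lesssim \tau r^2. \tag{1.1}$$
Here $\tau$ measures the smoothness of the model, and $\tau\asymp r/\sqrt n$ for an i.i.d. sample. For a correctly specified model we prove
$$|L(\theta,\theta^*)-\mathbb L(\theta,\theta^*)|\lesssim \tau r\,\{d(\theta)+\sqrt x+\tau r\},\qquad\theta\in\Theta_0(r). \tag{1.2}$$
In (1.2), $\tau$ also contains the ratio of $r$ to the range of the exponential moments, which is again $r/\sqrt n$ in the i.i.d. case. The two bounds agree when $d(\theta)\asymp r$. The estimator and the excess $L(\tilde\theta,\theta^*)$ are determined by the region $d(\theta)\lesssim\tau r$. There the coefficient of the dimension becomes $\tau^2$ instead of $\tau$.

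Several later papers sharpen the corollaries of (1.1). Andresen and Spokoiny (2014) and Spokoiny (2017) approximate the gradient of $L$ under stronger smoothness conditions. This improves the Fisher expansion, but not the order of the Wilks expansion for the full parameter. For a correctly specified i.i.d. sample and fixed $x$, the errors compare as follows.

| | condition imposed on | $\lVert D(\tilde\theta-\theta^*)-\xi\rVert$ | $\lvert 2L(\tilde\theta,\theta^*)-\lVert\xi\rVert^2\rvert$ |
|---|---|---|---|
| [S] | $\nabla\zeta$ | $(p^3/n)^{1/4}$ | $(p^3/n)^{1/2}$ |
| Spokoiny (2017) | $\nabla^2\zeta$ | $p/\sqrt n$ | $(p^3/n)^{1/2}$ |
| this paper | $\nabla\zeta$ | $p/\sqrt n$ | $p/\sqrt n+p^2/n$ |

Higher accuracy is known for models with more structure. Portnoy (1988) proved the Wilks theorem in exponential families for $p^{3/2}=o(n)$. Chardon, Pathak and Zhivotovskiy (2026) showed that this is the exact boundary in null logistic regression with Gaussian design. Spokoiny (2024) gives refined expansions when $\zeta$ is linear in $\theta$ and $\mathbb EL$ has four derivatives. Naumov, Samsonov, Spokoiny and Ulyanov (2026) obtain a sharp Gaussian approximation of $\|\xi\|^2$ for independent observations and discuss a skewness correction. In our setting no higher order Taylor expansion of $L$ is available, since even $\nabla^2L$ need not exist.

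The proof regresses the Taylor remainder of $\zeta$ on the score, in the spirit of the statistical curvature of Efron (1975). The residual process is uncorrelated with the score. The main step shows that it can be evaluated at a point depending on the score almost as if the two were independent. For this we randomize the point, as in PAC-Bayesian arguments (Catoni, 2007), and combine Esseen's (1945) smoothing with the saddlepoint tilt of Daniels (1954). Analyticity of the log-Laplace transform is a classical hypothesis in Gaussian approximation (Zaitsev, 1986). For the use of zero-free regions see Michelen and Sahasrabudhe (2019).

Section 2 lists the conditions. Section 3 contains the bracketing theorem, its corollaries and their proofs. Section 4 approximates the whole local experiment by a Gaussian shift. Section 5 checks the conditions in examples and proves sharpness. It also shows that the strongest conceivable statement, namely (1.2) under the general conditions of [S] alone, is false.

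## 2. Conditions

Suppose that $\zeta$ is differentiable at $\theta^*$ and that $V^2=\operatorname{Var}\nabla\zeta(\theta^*)$ is positive definite. We identify $\theta$ with the local coordinate $u=V(\theta-\theta^*)$. Let $B_r$ be the centered ball of radius $r$, and assume that $\Theta_0(r)=\{\theta:u\in B_r\}$ lies in $\Theta$. The standardized score and the stochastic Taylor remainder are
$$S=V^{-1}\nabla\zeta(\theta^*),\qquad \rho(u)=\zeta(\theta)-\zeta(\theta^*)-u^\top S .$$

### 2.1. Local conditions

Let $\nu\ge1$, $g>0$, $\omega\in(0,1]$ and $\mathfrak a\ge1$.

**$(ED_0)$** *For $z\in B_g$, it holds $\log\mathbb Ee^{z^\top S}\le\nu^2\|z\|^2/2$.*

**$(ED_1)$** *The process $\rho$ is continuous on $B_r$. For $u\ne u'$ in $B_r$, the variable*
$$X_{u,u'}=\frac{\rho(u)-\rho(u')}{\omega\|u-u'\|}$$
*satisfies $\log\mathbb Ee^{\mu X_{u,u'}}\le\nu^2\mu^2/2$ for real $|\mu|\le g$.*

**$(\mathcal I)$** *It holds $\mathfrak a^2D^2\ge V^2$.*

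These conditions are taken from [S]. There $(ED_1)$ is stated for $\nabla\zeta(\theta)-\nabla\zeta(\theta^*)$, which implies our version by integration along a segment and Jensen's inequality. Also, [S] allows $V^2$ to be an upper bound for the variance. If the bound is within a constant factor of the variance, this only changes constants. When $D^2$ equals the variance, as in a correctly specified model, $(\mathcal I)$ guarantees such a factor.

The next condition is new. The expectation in it is finite by Hölder's inequality.

**$(ZF)$** *For $u\ne u'$ in $B_r$, and all $z\in\mathbb C^p$, $\mu\in\mathbb C$ with $\|z\|+|\mu|<g$,*
$$\mathbb E\exp(z^\top S+\mu X_{u,u'})\ne0 .$$

### 2.2. The expected log-likelihood

Statements about $L$, as opposed to $\zeta$, use one of two alternatives.

**$(PA)$** *$\mathbb P=\mathbb P_{\theta^*}$, the measures $\mathbb P_\theta$, $\theta\in\Theta_0(r)$, are mutually absolutely continuous, and $L$ is their log-likelihood.* In this case we set $D=V$, $\mathfrak a=1$ and $\delta=0$.

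**$(\mathcal L_1)$** *On $\Theta_0(r)$ it holds $\|V^{-1}\{\nabla\mathbb EL(\theta)+D^2(\theta-\theta^*)\}\|\le\delta r$.*

The second is the gradient version of condition $(\mathcal L_0)$ of [S]. Under $(PA)$ no smoothness of $\mathbb EL$ is assumed.

### 2.3. The radius

Below, $C,c,C_0,c_0,\dots$ are positive constants depending only on $\nu$ and $\mathfrak a$. We fix $x\ge1$ and suppose, with $C_0$ large and $c_0$ small, that
$$C_0(p+x)\le r^2\le c_0g^2. \tag{2.1}$$
Under the global conditions of [S], a radius with $r^2\asymp p+x$ gives $\mathbb P(\tilde\theta\notin\Theta_0(r))\le e^{-x}$; see Theorem 4.2 there. We do not change this localization step. Put
$$\diamondsuit=(\omega+\delta+r/g)\,r,\qquad h=p/g .$$
So $\diamondsuit$ is the quantity $\tau r$ of (1.2). Note that $1\le r\le g$ and $h\le\min(\sqrt p,\diamondsuit)$.

## 3. Local inference

Throughout, $\Pi_t$ is the metric projection onto the centered ball of radius $t$. The vectors $Z,Z'$ are independent and standard normal in $\mathbb R^p$.

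### 3.1. Pinched bracketing

Regress $\rho$ on the score:
$$\rho(u)=b(u)^\top S+G(u),\qquad b(u)=\mathbb E[\rho(u)S]. \tag{3.1}$$
Since $\operatorname{Var}S=I$ and $\mathbb EX_{u,u'}^2\le\nu^2$, we have $\|\mathbb E[X_{u,u'}S]\|\le\nu$. Hence $b$ is $\nu\omega$-Lipschitz, and $b(0)=0$. Define also
$$M=V^{-1}D^2V^{-1},\qquad \phi(v)=\Pi_r(M^{-1}v),\qquad m(u)=\mathbb EL(\theta,\theta^*)+\tfrac12u^\top Mu .$$
The process $\mathbb L$ is maximal at $\hat u=M^{-1}S$. By $(\mathcal I)$, the map $\phi$ is $\mathfrak a^2$-Lipschitz and $\|u-\hat u\|\le\mathfrak a\,d(\theta)$.

**Theorem 3.1.** *Assume $(ED_0)$, $(ED_1)$, $(\mathcal I)$, $(ZF)$ and (2.1). With probability at least $1-Ce^{-x}$, the following bounds hold for all $\theta\in\Theta_0(r)$.*

*(a) With the nonrandom constant $\beta_0=\mathbb E[b(\phi(Z))^\top\Pi_rZ]$,*
$$|\rho(u)-\beta_0|\le C\omega r\,\{d(\theta)+\sqrt x+p/g\}.$$

*(b) Under $(PA)$, with $\beta=0$,*
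$$|L(\theta,\theta^*)-\mathbb L(\theta,\theta^*)-\beta|\le C\diamondsuit\,\{d(\theta)+\sqrt x+\diamondsuit\}. \tag{3.2}$$

*(c) Under $(\mathcal L_1)$, the bound (3.2) holds with $\beta=\beta_0+\mathbb E\,m(\phi(Z))$.*

The proof is given in Section 3.4.

**Remark 3.1.** By (3.2), for each $\epsilon\in(0,1)$ the process $L(\theta,\theta^*)-\beta$ lies between the two quadratic processes
$$\tfrac12\|\xi\|^2-\tfrac12(1\pm\epsilon)\,d(\theta)^2\mp C(\diamondsuit\sqrt x+\diamondsuit^2/\epsilon).$$
In [S] the curvature is perturbed around $\theta^*$, which moves the maxima of the two brackets apart. Here it is perturbed around their common point of maximum, so one can take $\epsilon=1/2$. The spread, that is, the difference between the two maxima, is then of order $\diamondsuit(\sqrt x+\diamondsuit)$ instead of $\diamondsuit r$.

**Remark 3.2.** One always has $|\beta|\le C\diamondsuit r$. Since $\phi$ is odd, only the odd part of $b$ and the even part of $m$ contribute to $\beta$. The shift can therefore be omitted whenever $r\|b(u)-b(-u)\|+|m(u)+m(-u)|\le C\diamondsuit^2$ on $B_r$. This condition involves expectations only.

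### 3.2. Wilks and Fisher expansions

**Corollary 3.2.** *In the setting of Theorem 3.1(b) or (c), there is an event of probability at least $1-Ce^{-x}$ on which $\tilde\theta\in\Theta_0(r)$ implies*
$$\bigl|2L(\tilde\theta,\theta^*)-\|\xi\|^2-2\beta\bigr|\le C\diamondsuit(\sqrt x+\diamondsuit),\qquad \|D(\tilde\theta-\theta^*)-\xi\|\le C\diamondsuit .$$

To compare with the asymptotic theory, recall that $\chi^2_p$ fluctuates on the scale $\sqrt p$.

**Corollary 3.3.** *Consider a sequence of models as in Theorem 3.1(b), with $\nu$ fixed. Suppose that $x\to\infty$, $\mathbb P(\tilde\theta\in\Theta_0(r))\to1$ and $\diamondsuit(\sqrt x+\diamondsuit)=o(\sqrt p)$. Then*
$$\sup_t\bigl|\mathbb P(2L(\tilde\theta,\theta^*)\le t)-\mathbb P(\chi_p^2\le t)\bigr|\to0 .$$

### 3.3. The residual process at a random point

This section bounds $G$ near $\hat u$. Define
$$X^\circ_{u,u'}=\frac{G(u)-G(u')}{\omega\|u-u'\|},\qquad X^\circ_{u,u}=0 .$$
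For any such variable $X^\circ$ let
$$\mathcal K(z,\mu)=\log\mathbb E\exp(z^\top S+\mu X^\circ),\qquad H(z)=\mathcal K(z,0)-\tfrac12z^\top z .$$
The function $H$ does not depend on $u,u'$.

**Lemma 3.4.** *Let $c_1=1/(24\nu)$. For complex $z,\mu$ with $\|z\|,|\mu|\le c_1g$, the function $\mathcal K$ is holomorphic, $\|\nabla^2\mathcal K\|\le C$, and*
$$|\mathcal K(z,\mu)-\tfrac12z^\top z-H(z)|\le C(|\mu|^2+\|z\|^4/g^2), \tag{3.3}$$
$$\|\nabla H(z)\|\le C\|z\|^2/g,\qquad |H(z)+H(-z)|\le C\|z\|^4/g^2. \tag{3.4}$$

*Proof.* Put $w=(z,\mu)$ and $g_1=g/(3\nu)$. We have $X^\circ=X_{u,u'}-\varkappa^\top S$ with $\|\varkappa\|\le\nu$. If $\|w\|<g_1$, then $\|z-\mu\varkappa\|+|\mu|<g$. By $(ZF)$, the logarithm $\mathcal K$ has a holomorphic branch on this ball with $\mathcal K(0)=0$. By Hölder's inequality, $\operatorname{Re}\mathcal K\le\nu^2g^2/2$. The case $u=u'$ is covered by taking $\mu=0$ in $(ZF)$.

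We use Carathéodory's inequality: if $f$ is holomorphic in the unit disc, $f(0)=0$ and $\operatorname{Re}f\le A$, then all Taylor coefficients of $f$ have modulus at most $2A$. Applied on complex lines, it bounds the homogeneous terms of $\mathcal K$:
$$|\mathcal K_k(w)|\le\nu^2g^2(\|w\|/g_1)^k .$$
Here $\mathcal K_1=0$. Since $X^\circ$ is uncorrelated with $S$, we have $2\mathcal K_2=z^\top z+\mu^2\operatorname{Var}X^\circ$, and $\operatorname{Var}X^\circ\le\nu^2$.

The sum $R=\sum_{k\ge3}\mathcal K_k$ satisfies $|R(w)|\le C\|w\|^3/g$ for $\|w\|\le g_1/2$. Cauchy's estimates give $\|\nabla R(w)\|\le C\|w\|^2/g$ and $\|\nabla^2\mathcal K(w)\|\le C$ for $\|w\|\le g_1/4$. Now (3.4) follows, because $H=R(\cdot,0)$ and the even part of $H$ starts with $k=4$. Finally,
$$|R(z,\mu)-R(z,0)|\le C|\mu|(\|z\|^2+|\mu|^2)/g\le C(|\mu|^2+\|z\|^4/g^2),$$
which proves (3.3). ∎

Let $\lambda=c_2g$ with $c_2\le c_1/3$, and let $W=Z+iZ'$. The variable $t=(\|W\|-\sqrt{2p})_+$ satisfies $\mathbb P(t>s)\le e^{-s^2/2}$, so $\mathbb Ee^{t^2/4}\le2$. Also $\|\Pi_{2\lambda}W\|^4\le32(p^2+\lambda^2t^2)$. Hence
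$$\mathbb E\exp(A\|\Pi_{2\lambda}W\|^4/g^2)\le2\exp(32Ah^2)\qquad\text{if }128Ac_2^2\le1. \tag{3.5}$$
We use (3.5) twice, with values of $A$ determined by Lemma 3.4. Fix $c_2$ so that both are admissible. Then fix $c_0$ in (2.1) so that $r\le\lambda/(4\nu)$.

**Lemma 3.5.** *For real $a\in B_\lambda$ put $H_a(z)=\operatorname{Re}H(a+\Pi_{2\lambda}z)-H(a)$ and $q=(p+\|a\|^2)/g$. Then*
$$\mathbb EH_a(W)^2\le Cq^2,\qquad \mathbb Ee^{3H_a(W)}\le2e^{Cq^2}.$$

*Proof.* The law of $\Pi_{2\lambda}W$ is invariant under multiplication by $e^{i\vartheta}$. The mean value property therefore gives $\mathbb EH_a(W)=0$. Regard $H_a$ as a function on $\mathbb R^{2p}$. By (3.4) it is Lipschitz, and almost everywhere
$$\|\nabla H_a(z)\|\le C(\|a\|^2+\|\Pi_{2\lambda}z\|^2)/g .$$
The first claim follows from the Gaussian Poincaré inequality. The second follows from (3.5) and the inequality of Maurey and Pisier (Pisier, 1986). The latter states that $\mathbb Ee^{f-\mathbb Ef}\le\mathbb E\exp(\pi^2\|\nabla f\|^2/8)$ for a Lipschitz function $f$ of a standard normal vector. ∎

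The score may be discrete, so we smooth it.

**Lemma 3.6.** *There is a rotation invariant probability density $k$ on $\mathbb R^p$ with $\int\|y\|^2k(y)\,dy\le10p^2/\lambda^2$ and the following property. For every $v\in\mathbb R^p$ and every real random variable $F$ with $\mathbb Ee^F<\infty$,*
$$\mathbb E[e^Fk(v-S)]\le(2\pi)^{-p}\int_{B_\lambda}\bigl|\mathbb Ee^{F+is^\top S}\bigr|\,ds. \tag{3.6}$$

*Proof.* Let $f(s)$ be proportional to $(1-4\|s\|^2/\lambda^2)_+$ with $\int f^2=1$. Put $k=(2\pi)^{-p}|\hat f|^2$. By Plancherel's theorem, $k$ is a density with second moment $\int\|\nabla f\|^2=2p(p+4)/\lambda^2$. Its characteristic function is $f*f$, which is bounded by one and vanishes outside $B_\lambda$. Fourier inversion gives (3.6). ∎

Let $\eta$ have density $k$ and be independent of $Y$. Define
$$T=S+\eta,\qquad \Omega=\{\|S\|\le r,\ \|\eta\|\le7p/\lambda,\ S^\top\eta\le0\}.$$
By Markov's inequality and the symmetry of $\eta$,
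$$\mathbb P(\Omega\mid Y)\ge1/3\qquad\text{on }\{\|S\|\le r\}. \tag{3.7}$$
On $\Omega$ we have $\|\eta\|\le Ch$, $\|T\|\le\lambda$ and $T^\top\eta\le\|\eta\|^2\le Ch^2$.

The next lemma is the central step. It shows that the indices of $X^\circ$ may depend on $T$ at the price of a factor $e^{Ch^2}$. A union bound would cost $e^{Cp}$.

**Lemma 3.7.** *Let $v\mapsto(u(v),u'(v))\in B_r\times B_r$ be measurable, and write $X_v^\circ=X^\circ_{u(v),u'(v)}$. Let $\psi$ be $1$-Lipschitz with $\mathbb E\psi(Z)=0$. For real $t$ and real $|\mu|\le\lambda$,*
$$\mathbb E\bigl[\mathbf 1_\Omega\exp\{\mu X_T^\circ+t\psi(T)\}\bigr]\le2\exp\{C(\mu^2+t^2+h^2)\}. \tag{3.8}$$
*Consequently, for $y\ge1$, each of the events*
$$\Omega\cap\{|X_T^\circ|>C(\sqrt y+y/g+h)\},\qquad \Omega\cap\{|\psi(T)|>C(\sqrt y+h)\} \tag{3.9}$$
*has probability at most $4e^{-y}$.*

*Proof.* The left side of (3.8) is at most $e^{Ch^2}I$, where
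$$I=\mathbb E\bigl[\mathbf 1(\|T\|\le\lambda)\,e^{\mu X_T^\circ+t\psi(T)-T^\top\eta}\bigr]=\int_{B_\lambda}e^{t\psi(v)-\|v\|^2}\,\mathbb E\bigl[e^{\mu X_v^\circ+v^\top S}k(v-S)\bigr]\,dv .$$
In the inner expectation $v$ is fixed, so (3.6) and (3.3) apply. With $z=v+is$ we have $\operatorname{Re}z^\top z=\|v\|^2-\|s\|^2$. Therefore
$$I\le\frac{e^{C\mu^2}}{(2\pi)^p}\iint_{B_\lambda\times B_\lambda}\exp\Bigl\{-\frac{\|v\|^2+\|s\|^2}2+t\psi(v)+\operatorname{Re}H(z)+\frac{C\|z\|^4}{g^2}\Bigr\}\,dv\,ds .$$
The right side is at most
$$e^{C\mu^2}\,\mathbb E\exp\{t\psi(Z)+H_0(W)+C\|\Pi_{2\lambda}W\|^4/g^2\}.$$
Apply Hölder's inequality with three equal exponents. The three factors are bounded by $\mathbb Ee^{3t\psi(Z)}\le e^{9t^2/2}$, by Lemma 3.5 and by (3.5). This proves (3.8).

The bounds on (3.9) follow from Markov's inequality. For the first take $t=0$ and $\mu=\pm\min(\lambda,\sqrt{y+h^2})$, and use $h\le g$. For the second take $\mu=0$ and $t=\pm\sqrt{y+h^2}$. ∎

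**Proposition 3.8.** *Let $\psi$ be $\ell$-Lipschitz and let $t\ge h$. With probability at least $1-Ce^{-x}$, it holds $\|S\|\le r/\mathfrak a^2$, so that $\hat u=\phi(S)\in B_r$, and*
$$|\psi(S)-\mathbb E\psi(Z)|\le C\ell(\sqrt x+h), \tag{3.10}$$
$$|G(\hat u)|\le C\omega r(\sqrt x+h), \tag{3.11}$$
$$\sup_{u\in B_r,\ \|u-\hat u\|\le2^jt}|G(u)-G(\hat u)|\le C\omega(r+j)2^jt,\qquad j=0,1,\dots \tag{3.12}$$

*Proof.* A $1/2$-net of the unit sphere and $(ED_0)$ give
$$\mathbb P(\|S\|>r/\mathfrak a^2)\le5^p\exp\{-r^2/(8\mathfrak a^4\nu^2)\}\le e^{-x}.$$

We next use chaining around the random center $\phi(T)$. Put $U(w)=G(\Pi_r(\phi(T)+w))$. For fixed $w,w'$ we have $|U(w)-U(w')|\le\omega\|w-w'\|\,|X_T^\circ|$, with $X_T^\circ$ of the form treated in Lemma 3.7.

Fix $\varrho>0$ and $y\ge1$. For $l\ge1$ take a $2^{-l}\varrho$-net of $B_\varrho$ with at most $(3\cdot2^l)^p$ points, and use $\{0\}$ at level zero. Link each point to a nearest point of the preceding level. Apply (3.9) with $y+3lp$ in place of $y$ to each link of level $l$. The exceptional probabilities sum to at most $4e^{-y}$. Summing along the chains, and using continuity and $p/g\le\sqrt p$, we obtain
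$$\mathbb P\Bigl(\Omega,\ \sup_{w\in B_\varrho}|U(w)-U(0)|>C\omega\varrho\,(\sqrt{p+y}+y/g)\Bigr)\le4e^{-y}. \tag{3.13}$$

On $\Omega$ we have $\|\phi(T)-\phi(S)\|\le C_1h$. Moreover, $G(u)=U(u-\phi(T))$ for $u\in B_r$. On $\Omega\cap\{\|S\|\le r/\mathfrak a^2\}$, outside a set of probability $Ce^{-x}$, the three claims now follow.

- For (3.12), use (3.13) with $\varrho=(1+C_1)2^jt$ and $y=x+j$. Here $\sqrt{p+y}+y/g\le C(r+j)$.
- For (3.11), use (3.13) with $\varrho=C_1h$ and $y=x$. In addition, (3.9) with $u(v)=\phi(v)$ and $u'(v)=0$ gives $|U(0)|\le C\omega r(\sqrt x+h)$.
- For (3.10), use (3.9) and $|\psi(T)-\psi(S)|\le C\ell h$.

Let $A$ be the event that $\|S\|\le r/\mathfrak a^2$ and one of the claims fails. It depends on $Y$ only. Hence (3.7) gives $\mathbb P(A)\le3\,\mathbb P(A\cap\Omega)\le Ce^{-x}$. ∎

### 3.4. Proof of Theorem 3.1 and of the corollaries

*Proof of Theorem 3.1.* We work on the events of Proposition 3.8 for $t=1+h$ and for the functions $\psi$ named below. Given $u\in B_r$, take the least $j$ with $\|u-\hat u\|\le2^jt$. Then $j\le Cr$ and $2^jt\le2\|u-\hat u\|+t$. So (3.11) and (3.12) give
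$$|G(u)|\le C\omega r\,\{d(\theta)+\sqrt x+h\}. \tag{3.14}$$

The function $\psi_0(v)=b(\phi(v))^\top\Pi_rv$ is $C\omega r$-Lipschitz, and
$$|b(u)^\top S-\psi_0(S)|\le\nu\omega r\|u-\hat u\| .$$
Part (a) follows from (3.1), (3.10) and (3.14).

For (b) and (c) it suffices to find a $C\diamondsuit$-Lipschitz function $\psi$ with $|\mathbb E\psi(Z)-\beta|\le C\diamondsuit^2$ and
$$|L(\theta,\theta^*)-\mathbb L(\theta,\theta^*)-G(u)-\psi(S)|\le C\diamondsuit\{d(\theta)+\diamondsuit\}. \tag{3.15}$$
Indeed, (3.2) then follows from (3.10), (3.14) and $h\le\diamondsuit$.

Under $(\mathcal L_1)$ the function $m$ is $\delta r$-Lipschitz. Since $L-\mathbb L=m+\rho$, we can take $\psi=\psi_0+m\circ\phi$.

Under $(PA)$ we have $\hat u=S$ and $d(\theta)=\|u-S\|$. Put $a=u+b(u)$, so that $\|a\|\le2\nu r$. Then
$$\zeta(\theta)-\zeta(\theta^*)=a^\top S+G(u),\qquad G(u)=\omega\|u\|X^\circ_{u,0}.$$
The identity $\mathbb Ee^{L(\theta,\theta^*)}=1$ determines the expectation of $L(\theta,\theta^*)$ and yields
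$$L(\theta,\theta^*)=a^\top S+G(u)-\mathcal K(a,\omega\|u\|). \tag{3.16}$$
By (3.3) and $\|b(u)\|\le\nu\omega r$,
$$\bigl|L(\theta,\theta^*)-\mathbb L(\theta,\theta^*)-G(u)-b(u)^\top(S-u)+H(a)\bigr|\le C\diamondsuit^2 .$$
Here $|b(u)^\top(S-u)|\le C\diamondsuit\,d(\theta)$. By (3.4), also $|H(a)-H(S)|\le C\diamondsuit\{d(\theta)+\diamondsuit\}$. So (3.15) holds with $\psi=-H\circ\Pi_r$. Again by (3.4), this function is $C\diamondsuit$-Lipschitz, and the symmetry of $Z$ gives $|\mathbb E\psi(Z)|\le Cr^4/g^2\le C\diamondsuit^2$. ∎

*Proof of Corollary 3.2.* The lower bound for the excess is (3.2) at $\hat u$. The upper bound is (3.2) at $\tilde\theta$, combined with $C\diamondsuit d-d^2/2\le C^2\diamondsuit^2/2$.

Let $d=d(\tilde\theta)$, and let $\tilde u$ be the coordinate of $\tilde\theta$. The likelihood at $\tilde u$ is at least that at $\hat u$. Applying (3.15) at both points gives
$$d^2/2\le C\diamondsuit(d+\diamondsuit)+|G(\tilde u)-G(\hat u)| .$$
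Use (3.12) with $t=\diamondsuit$ and the least $j$ such that $\mathfrak ad\le2^j\diamondsuit$. If $j\ge1$, we get $4^j\le C(1+j)2^j$. Hence $j\le C$ and $d\le C\diamondsuit$. ∎

*Proof of Corollary 3.3.* Since $\diamondsuit\ge p/g$, we have $p/g^2\to0$. By Corollary 3.2 it is enough to prove the claim for $\|S\|^2$. Passing to subsequences, we may assume that $p$ is constant or tends to infinity. If $p$ is constant, then $H\to0$ pointwise by (3.4), and $S$ is asymptotically standard normal.

Let $p\to\infty$. Fix $\alpha>0$, and put $t=\alpha/\sqrt p$ and $t'=t/(1+t)$. With $Z$ independent of $S$, we have $\mathbb Ee^{-t\|S\|^2/2}=\mathbb Ee^{i\sqrt tZ^\top S}$. The event $\|Z\|^2>4p$ has probability at most $e^{-p/2}$, while $(1+t)^{p/2}\le e^{\alpha\sqrt p/2}$. Rescaling $Z$ on the complement gives
$$(1+t)^{p/2}\,\mathbb Ee^{-t\|S\|^2/2}=\mathbb E\bigl[e^{H(i\sqrt{t'}Z)}\mathbf 1\{\|Z\|^2\le4p(1+t)\}\bigr]+o(1).$$

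On this event $s=\sqrt{t'}Z$ satisfies $\|s\|^2\le4\alpha\sqrt p$. Since $H(-is)=\overline{H(is)}$, (3.4) gives $|\operatorname{Re}H(is)|\le C\alpha^2p/g^2\to0$. The imaginary part is odd in $Z$ and has Lipschitz constant at most $C\alpha^{3/2}p^{1/4}/g\to0$. Extend it to $\mathbb R^p$ by projection. By the Poincaré inequality it tends to zero in probability.

The displayed expression therefore tends to one. This means that
$$\mathbb E\exp\{-\alpha(\|S\|^2-p)/(2\sqrt p)\}\to e^{\alpha^2/4}\qquad\text{for all }\alpha>0 .$$
Convergence of moment generating functions to that of a probability law on an open interval implies weak convergence (Mukherjea, Rao and Suen, 2006). Thus $(\|S\|^2-p)/\sqrt{2p}$ is asymptotically standard normal, as is $(\chi_p^2-p)/\sqrt{2p}$. ∎

## 4. Approximation by a Gaussian shift experiment

A main use of local asymptotic normality is to transfer arbitrary decision problems to the Gaussian shift model. Consider
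$$\mathcal E_r=(\mathbb P_\theta,\ \theta\in\Theta_0(r)),\qquad \mathcal G_r=(N(u,I),\ u\in B_r).$$
The Le Cam distance $\Delta(\mathcal E_r,\mathcal G_r)$ is the infimum of those $\varepsilon$ for which Markov kernels map each experiment to the other within total variation distance $\varepsilon$, uniformly in the parameter. The uniform error (1.1) is of order $\diamondsuit r$. The experiments are closer than this by the factor $r$.

**Theorem 4.1.** *Assume $(ED_0)$, $(ED_1)$, $(ZF)$, $(PA)$ and (2.1). Then $\Delta(\mathcal E_r,\mathcal G_r)\le C\diamondsuit$.*

For earlier rates in this distance see Mammen (1987) on exponential families and Carter (2002) on multinomial experiments.

*Proof.* We may assume $\diamondsuit\le1$.

*Reduction to an exponential family.* Let $a=u+b(u)$ and $\mu=\omega\|u\|$. Define $d\mathbb Q_a=e^{a^\top S-\mathcal K(a,0)}d\mathbb P$. By (3.16) and Lemma 3.4,
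$$\operatorname{KL}(\mathbb Q_a,\mathbb P_\theta)=\mathcal K(a,\mu)-\mathcal K(a,0)-\mu\,\partial_\mu\mathcal K(a,0)\le C\omega^2r^2 .$$
Also $\|a-u\|\le\nu\omega r$. By Pinsker's inequality it remains to compare $\mathbb Q_a$ with $N(a,I)$ for $\|a\|\le2\nu r$.

*The kernels.* From the data we pass to $T=S+\eta$. In the opposite direction we use the probability kernel
$$\Gamma(v,dY)\propto e^{v^\top S}k(v-S)\,\mathbb P(dY).$$
If the right side has mass zero or infinity, set $\Gamma(v,\cdot)=\mathbb P$. Neither kernel depends on $a$.

Let $J$ be the law of $(T,Y)$ when $Y\sim\mathbb Q_a$. Let $N(dv,dY)=\varphi(v-a)\,dv\,\Gamma(v,dY)$, where $\varphi$ is the standard normal density. We show that $(J-N)_+$ has mass at most $C\diamondsuit$. The two marginals then give the two required bounds.

*A tilted law.* Write $w=v-a$ and $\eta=v-S$, and put
$$J'=\mathbf 1(\|w\|\le\lambda)\,e^{-w^\top\eta}\,J .$$
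By Lemma 3.4,
$$\mathbb E_J\|S-a\|^2=\operatorname{tr}\nabla_z^2\mathcal K(a,0)+\|\nabla H(a)\|^2\le Cp .$$
Under $J$, the vector $\eta$ is rotation invariant and independent of $S$, and $w=S-a+\eta$. Since $1-e^{-t}\le|t|$, the mass of $(J-J')_+$ is at most
$$J(\|w\|>\lambda)+\mathbb E_J|w^\top\eta|\le\frac{Cp}{g^2}+\Bigl(\frac{\mathbb E_J\|S-a\|^2\,\mathbb E\|\eta\|^2}p\Bigr)^{1/2}+\mathbb E\|\eta\|^2\le C\diamondsuit .$$

*Factorization.* We have $a^\top S-w^\top(v-S)=v^\top S-w^\top v$. Hence $J'(dv,dY)=j(v)\,dv\,\Gamma(v,dY)$, where
$$j(v)=\mathbf 1(\|w\|\le\lambda)\,e^{-w^\top v-\mathcal K(a,0)}\,\mathbb E[e^{v^\top S}k(v-S)].$$
Apply (3.6) and the identity $-w^\top v-\|a\|^2/2+\|v\|^2/2=-\|w\|^2/2$. This gives
$$j(a+w)\le\varphi(w)\,\mathbb Ee^{H_a(w+iZ')} .$$
Since $(e^t-1)_+\le|t|e^t$, Lemma 3.5 bounds the mass of $(J'-N)_+$ by
$$\mathbb E(e^{H_a(W)}-1)_+\le\bigl(\mathbb EH_a(W)^2\ \mathbb Ee^{2H_a(W)}\bigr)^{1/2}\le C\diamondsuit .$$
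Adding the two bounds completes the proof. ∎

## 5. Examples

### 5.1. I.i.d. samples and Markov chains

Let $Y_0,\dots,Y_n$ be a Markov chain with transition kernels $P_i$. Suppose that $P_i(y,\cdot)\ge\alpha\pi_i$ for some probability measures $\pi_i$ and some $\alpha\in(0,1]$. Independent observations correspond to $\alpha=1$.

**Lemma 5.1.** *Let $w_i$ be complex functions with $\int e^{|w_i(y,y')|}P_i(y,dy')\le1+\alpha/6$ for all $i$ and $y$. Then*
$$0<\Bigl|\mathbb E\exp\sum_{i=1}^nw_i(Y_{i-1},Y_i)\Bigr|\le e^n .$$

*Proof.* The upper bound follows by successive conditioning. For the lower bound put $f_n=1$ and $f_{i-1}(y)=\int e^{w_i(y,y')}f_i(y')P_i(y,dy')$. Suppose that $f_i=s_i(1+e_i)$ with a constant $s_i\ne0$ and $\sup|e_i|\le1/2$. Then
$$f_{i-1}/s_i=1+\alpha\pi_i(e_i)+e',\qquad |e'|\le\frac{1-\alpha}2+\frac\alpha6\cdot\frac32=\frac{1-\alpha/2}2 .$$
Since $|1+\alpha\pi_i(e_i)|\ge1-\alpha/2$, the function $f_{i-1}$ has the same form. By induction, $\mathbb Ef_0(Y_0)\ne0$. ∎

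Let $L(\theta)=\sum_i\ell_i(Y_{i-1},Y_i,\theta)$, and suppose that each $\zeta_i=\ell_i-\mathbb E\ell_i$ is continuously differentiable.

**$(ed)$** *There is $A\ge1$ such that, for all $i$, all unit vectors $\gamma$ and all $\theta\in\Theta_0(r)$, both variables*
$$F=\sqrt n\,\gamma^\top V^{-1}\nabla\zeta_i(\theta^*),\qquad F=\frac nr\,\gamma^\top V^{-1}\{\nabla\zeta_i(\theta)-\nabla\zeta_i(\theta^*)\}$$
*satisfy $\mathbb E[e^{|F|/A}\mid Y_{i-1}=y]\le2$ for all $y$.*

For an i.i.d. sample, $(ed)$ follows from conditions $(ed_0)$ and $(ed_1)$ of [S], with $\mathbf v_0^2$ the variance of the individual score. The value $A$ depends only on the constants in these conditions.

**Theorem 5.2.** *Assume $(ed)$ and $r^2=C_0(p+x)\le cn$, where the constants now depend only on $A$ and $\alpha$. Then $(ED_0)$, $(ED_1)$ and $(ZF)$ hold with $\omega=r/\sqrt n$, $g=\alpha\sqrt n/(24A)$ and $\nu^2=2n/g^2$.*

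*Under $(PA)$, the bound (3.2) therefore holds with $\beta=0$ and $\diamondsuit\le C(p+x)/\sqrt n$. Outside an event of probability $Ce^{-x}+\mathbb P(\tilde\theta\notin\Theta_0(r))$,*
$$\bigl|2L(\tilde\theta,\theta^*)-\|\xi\|^2\bigr|\le C\Bigl\{(p+x)\sqrt{\frac xn}+\frac{(p+x)^2}n\Bigr\},\qquad \|D(\tilde\theta-\theta^*)-\xi\|\le C\,\frac{p+x}{\sqrt n}. \tag{5.1}$$
*Moreover, $\Delta(\mathcal E_r,\mathcal G_r)\le C(p+x)/\sqrt n$.*

*Proof.* Consider the Orlicz norm $\inf\{t:\mathbb Ee^{|F|/t}\le2\}$, computed conditionally on $Y_{i-1}$. The $i$th summands of $\gamma^\top S$ and of $X_{u,u'}$ have norm at most $A/\sqrt n$. For $X_{u,u'}$ this follows by integrating along the segment from $u'$ to $u$.

Let $z,\mu$ be complex with $\|z\|+|\mu|\le2g$. The $i$th summand $w_i$ of $z^\top S+\mu X_{u,u'}$ has norm at most $4Ag/\sqrt n=\alpha/6$. Hence $\mathbb E[e^{|w_i|}\mid Y_{i-1}]\le2^{\alpha/6}\le1+\alpha/6$. Lemma 5.1 gives $(ZF)$, even with radius $2g$.

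The function $\log\mathbb Ee^{\mu X_{u,u'}}$ is thus holomorphic for $|\mu|<2g$, with real part at most $n$. It vanishes to second order at zero. By Carathéodory's inequality it is at most $n\mu^2/g^2$ for real $|\mu|\le g$. The same argument applies to $\gamma^\top S$. This proves $(ED_0)$ and $(ED_1)$. The remaining claims are Theorem 3.1, Corollary 3.2 and Theorem 4.1. ∎

**Remark 5.1.** For an i.i.d. sample satisfying the global conditions of [S], the probability of $\tilde\theta\notin\Theta_0(r)$ is at most $e^{-x}$ if $C_0$ is large enough. Let $x$ grow slowly. The Wilks remainder then vanishes for $p^2=o(n)$, and by Corollary 3.3 the $\chi^2_p$ approximation holds for $p^{3/2}=o(n)$. The bound (1.1) requires $p^3=o(n)$ and $p^2=o(n)$, respectively.

### 5.2. Gaussian observations

Let $Y$ be a Gaussian vector with an arbitrary dependence structure, such as a time series or a random field. Let $L$ be any Gaussian quasi log-likelihood. Then $(ZF)$ follows from $(ED_0)$ and $(ED_1)$.

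Indeed, $z^\top S+\mu X_{u,u'}=\varepsilon^\top Q\varepsilon+l^\top\varepsilon+l_0$ for a standard normal vector $\varepsilon$ and complex coefficients, with $Q$ symmetric. Integrability of its exponential forces $I-2\operatorname{Re}Q>0$. The expectation in $(ZF)$ then equals
$$\det(I-2Q)^{-1/2}\exp\{l_0+l^\top(I-2Q)^{-1}l/2\}\ne0 .$$

### 5.3. Sharpness

The first two results concern i.i.d. observations $Y_i\sim N(f(\theta),I)$, where $\Theta$ is the unit ball and $\theta^*=0$. In both, $V^2=nI$, and $(PA)$ and $(ed)$ hold with an absolute constant $A$. We take $r$ as in Theorem 5.2 with $C_0\ge16$, and write $\kappa=n^{-1/2}$.

**Proposition 5.3.** *Let $f(\theta)=(\theta+\|\theta\|^2e_1,\ \|\theta\|^2)\in\mathbb R^{p+1}$, where $e_1$ is the first basis vector. With probability at least $e^{-Cx}$, for every $d\in[0,r/2]$ there is $\theta\in\Theta_0(r)$ with $d(\theta)=d$ and*
$$\mathbb L(\theta,\theta^*)-L(\theta,\theta^*)\ge c\,\diamondsuit(d+\sqrt x+\diamondsuit).$$
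*On the same event,*
$$\|\xi\|^2-2L(\tilde\theta,\theta^*)\ge c\,\diamondsuit(\sqrt x+\diamondsuit).$$
*If $n\to\infty$ and $p^{3/2}/n$ stays bounded away from zero, the conclusion of Corollary 3.3 fails for this model.*

*Proof.* The vector $\sqrt n\,\bar Y=(S,\varepsilon)$ is standard normal, and $\xi=S$. Direct computation gives
$$\mathbb L-L=\kappa\|u\|^2\,(u_1-S_1-\varepsilon+\kappa\|u\|^2), \tag{5.2}$$
$$\|S\|^2-2L=\bigl\|u+\kappa\|u\|^2e_1-S\bigr\|^2+(\kappa\|u\|^2-\varepsilon)^2-\varepsilon^2. \tag{5.3}$$
Consider the event
$$\varepsilon\le-\sqrt x,\qquad \sqrt x\le S_1\le2\sqrt x,\qquad (p-1)/2\le\sum_{j\ge2}S_j^2\le2(p-1).$$
It has probability at least $e^{-Cx}$. On it, $(p+x)/2\le\|S\|^2\le r^2/4$, so $\kappa\|S\|^2\ge c\diamondsuit$. The first claim is (5.2) at $u=S+de_1$.

Recall that $\kappa\|u\|\le1$ on $\Theta$. If $\|u\|\le\|S\|/4$, the first term in (5.3) is at least $\|S\|^2/4$. Otherwise $\kappa\|u\|^2\ge\kappa\|S\|^2/16$. Since $\varepsilon\le-\sqrt x$ and $\diamondsuit(\sqrt x+\diamondsuit)\le C(p+x)$, both cases give the second claim.

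For arbitrary $(S,\varepsilon)$, the same two cases give
$$\|S\|^2-2L(\tilde\theta,\theta^*)\ge\min\{\|S\|^2/4,\ (\kappa\|S\|^2/16-\varepsilon)_+^2\}-\varepsilon^2 .$$
If $p^{3/2}/n$ is bounded below, the right side exceeds a fixed positive multiple of $\sqrt p$ with probability tending to one. Since $\|S\|^2\sim\chi^2_p$, the last claim follows. ∎

So all three terms of (3.2) are needed, and the Wilks bound in (5.1) has the right order jointly in $p$, $n$ and $x$. The next result shows that Theorem 4.1 is sharp at the radius $r^2\asymp p$. We do not claim this for other radii.

**Proposition 5.4.** *Let $p\ge2$, $x=1$, $\theta=(\theta_1,\theta')$ and $f(\theta)=(\theta_1,(1+\theta_1)\theta')$. Then $\Delta(\mathcal E_r,\mathcal G_r)\ge c\min(1,p/\sqrt n)$.*

*Proof.* Let $q=p-1$ and $u=(r/2,\sigma)$, with $\sigma$ uniform on $\{\pm1\}^q$. Consider the number of errors in estimating $\sigma$, and let $\Phi$ be the standard normal distribution function.

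In $\mathcal E_r$, the signs of the sample means make $\operatorname{Bin}(q,\pi_1)$ errors, where $\pi_1=\Phi(-1-\kappa r/2)$. In $\mathcal G_r$, the coordinates of $\sigma$ are independent given the observation, and the sign rule minimizes each conditional error probability. Hence the number of errors of any rule is stochastically at least $\operatorname{Bin}(q,\pi_0)$, where $\pi_0=\Phi(-1)$.

It follows that $\Delta\ge F(\pi_0)-F(\pi_1)$, where $F(\pi)=\mathbb P\{\operatorname{Bin}(q,\pi)>l\}$ and $l=\lfloor(q-1)\pi_0\rfloor$. By Stirling's formula,
$$F'(\pi)=q\,\mathbb P\{\operatorname{Bin}(q-1,\pi)=l\}\ge c\sqrt q\qquad\text{for }0\le\pi_0-\pi\le c/\sqrt q .$$
Since $\pi_0-\pi_1\ge c\sqrt{p/n}$, the claim follows. ∎

Finally, neither the condition $(ZF)$ nor the shift can be removed from Theorem 3.1.

**Remark 5.2 (the condition $(ZF)$).** Let $0<\tau\le1/2$ and
$$\mathbb P=\tfrac12N(0,(1+\tau)I)+\tfrac12N(0,(1-\tau)I).$$
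Consider the exponential family generated by $\mathbb P$, with $\theta^*=0$. Then $S=Y$ and
$$L(\theta,\theta^*)=u^\top S-\|u\|^2/2-\log\cosh(\tau\|u\|^2/2).$$
Conditions $(PA)$, $(ED_0)$ and $(ED_1)$ hold with $\nu^2=3/2$ and with arbitrary $g$ and $\omega$. So $\diamondsuit$ can be made arbitrarily small. Condition $(\mathcal L_0)$ of [S] holds with constant $\tau$. But $\log\cosh y\ge y-\log2$ gives
$$\|\xi\|^2-2L(\tilde\theta,\theta^*)\ge\frac\tau{1+\tau}\|\xi\|^2-2\log2 .$$
Thus the order $\tau p$ in (1.1) is attained at the maximum, and (3.2) fails. The Laplace transform vanishes at $\tau z^\top z=i\pi$.

**Remark 5.3 (the shift).** Fit the model $N((\theta,\|\theta\|^3),I_{p+1})$, $\|\theta\|\le1$, to an i.i.d. sample from $N((0,-1),I_{p+1})$. Then $\theta^*=0$, $D^2=V^2=nI$, $b=0$ and
$$m(u)=-\kappa\|u\|^3-\kappa^4\|u\|^6/2 .$$
Conditions $(ed)$ and $(\mathcal L_1)$ hold with $\delta=6r/\sqrt n$, and $\beta=\mathbb E\,m(\Pi_rZ)\le-c\sqrt{p^3/n}$. If $x$ is fixed, $p\to\infty$ and $p/n\to0$, this shift is of larger order than $\diamondsuit(\sqrt x+\diamondsuit)$. So the order in (1.1) is attained under misspecification. Theorem 3.1(c) shows that its leading part is deterministic.

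## References

Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile semiparametric estimation. *Electron. J. Statist.* **8** 3077–3125.

Carter, A. V. (2002). Deficiency distance between multinomial and multivariate normal experiments. *Ann. Statist.* **30** 708–730.

Catoni, O. (2007). *PAC-Bayesian Supervised Classification*. IMS Lecture Notes **56**.

Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

Daniels, H. E. (1954). Saddlepoint approximations in statistics. *Ann. Math. Statist.* **25** 631–650.

Efron, B. (1975). Defining the curvature of a statistical problem. *Ann. Statist.* **3** 1189–1242.

Esseen, C.-G. (1945). Fourier analysis of distribution functions. *Acta Math.* **77** 1–125.

Mammen, E. (1987). Optimal local Gaussian approximation of an exponential family. *Probab. Theory Related Fields* **76** 103–119.

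Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Mukherjea, A., Rao, M. and Suen, S. (2006). A note on moment generating functions. *Statist. Probab. Lett.* **76** 1185–1189.

Naumov, A., Samsonov, S., Spokoiny, V. and Ulyanov, V. (2026). Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206** 167–241.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* **16** 356–366.

[S] Spokoiny, V. (2012). Parametric estimation. Finite sample theory. *Ann. Statist.* **40** 2877–2909.

Spokoiny, V. (2017). Penalized maximum likelihood estimation and effective dimension. *Ann. Inst. H. Poincaré Probab. Statist.* **53** 389–429.

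Spokoiny, V. (2024). Finite sample expansions and risk bounds in high-dimensional SLS models. arXiv:2404.14227.

Zaitsev, A. Yu. (1986). Estimates of the Lévy–Prokhorov distance in the multivariate central limit theorem for random variables with finite exponential moments. *Theory Probab. Appl.* **31** 203–220.
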